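\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{qn}[thm]{Question}

\newcommand\I{{\mathcal{I}}}
\newcommand{\ty}[1]{\mathsf{#1}}
\newcommand{\pL}{\mathrm{L}}
\newcommand{\pR}{\mathrm{R}}
\newcommand{\pB}{\mathrm{B}}
\newcommand{\pT}{\mathrm{T}}

\title[Injective words avoiding two patterns]{Undecidability for complexes of injective words avoiding two patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The injective words over $\{1,2,\dots,n\}$ that avoid a collection of permutation patterns form a subcomplex of the complex of injective words. Elizalde, Hanlon and Hersh introduced these subcomplexes and shelled many of them. They asked which patterns, and which collections of patterns, give complexes that are pure, that are shellable, or that have homology only in top degree, for every $n$.

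We prove that all three problems are undecidable for collections of two patterns, even when one of the two is fixed. From an input to a universal Turing machine we construct a pair of patterns. If the machine runs forever, every complex given by this pair is pure and shellable. If it halts, all three properties fail.

The proof uses a new shelling criterion, based on a rule for inserting missing letters, and a construction in which one pattern does the work of many. We also show, for any collection, that if the homology is concentrated in top degree for all $n$, then the complexes are pure and have nonnegative $h$-numbers.
\end{abstract}

\maketitle

\section{Introduction}

The complex of injective words $\I_n$ has one cell for each word over $[n]=\{1,2,\dots,n\}$ without repeated letters, and the faces of a word are its subwords. For instance, $41$ is a face of $2431$ but not of $1432$. Farmer~\cite{Fa} showed that $\I_n$ has the homology of a wedge of $(n-1)$-spheres, Bj\"orner and Wachs~\cite{BW} showed that it is shellable, and Reiner and Webb~\cite{RW} identified the number of spheres as a derangement number. The vanishing of the lower homology is what makes $\I_n$ useful in group cohomology and in stability theorems~\cite{RW,MW}.

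Elizalde, Hanlon and Hersh~\cite{EHH} recently studied the subcomplex $\I_n^\Sigma$ of words that avoid a collection $\Sigma$ of permutation patterns. They proved shellability when $\Sigma$ is a single pattern whose first or last entry is its largest or smallest, when it is $3412$ or $2143$, and when it is the pair $\{2413,3142\}$ defining the separable permutations. Their main open problem \cite[Question 12.1]{EHH} is to determine the patterns for which each of the following conditions holds for all $n$:
\begin{enumerate}
\item the complex is pure of dimension $n-1$;
\item the complex is shellable;
\item its reduced homology is concentrated in degree $n-1$;
\item its $h$-numbers are nonnegative.
\end{enumerate}
They also propose this problem for collections, and single out condition~(1) as \cite[Question 12.4]{EHH}.

In this paper we show that the first three classification problems have no algorithmic solution once two patterns are allowed.

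\begin{thm}\label{thm:main}
There is a pattern $\tau$ such that, for each of the conditions \textup{(1)}, \textup{(2)} and \textup{(3)}, it is undecidable whether a given pattern $\sigma$ makes $\I_n^{\sigma,\tau}$ satisfy that condition for all $n$. Each of the three problems is $\Pi^0_1$-complete.
\end{thm}

All three statements come from one construction. Fix a universal Turing machine $U$.

\begin{thm}\label{thm:dichotomy}
There are a pattern $\tau$ and an algorithm that turns each input $\xi$ of $U$ into a pattern $\sigma_\xi$, with the following properties.
\begin{enumerate}[\upshape(a)]
\item If $U$ does not halt on $\xi$, then $\I_n^{\sigma_\xi,\tau}$ is pure of dimension $n-1$ and shellable for every $n$.
\item If $U$ halts on $\xi$, then $\I_n^{\sigma_\xi,\tau}$ is neither pure nor shellable for all large $n$, and it has nonzero reduced homology below degree $n-1$ for infinitely many $n$.
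\end{enumerate}
\end{thm}

In particular, checking small values of $n$ cannot settle these questions in general.

\begin{cor}\label{cor:main}
For each of the conditions \textup{(1)--(3)}, the least $n$ at which $\I_n^{\sigma,\tau}$ fails the condition, when there is one, is not bounded by any computable function of the length of $\sigma$. Moreover, if \textup{ZFC} is consistent, then there is a pattern $\sigma$ such that $\I_n^{\sigma,\tau}$ is shellable for all $n$ but \textup{ZFC} does not prove this.
\end{cor}

Here is the idea of the construction. Purity says that a missing letter can always be inserted. The natural place for it is immediately after the next smaller letter, as in \cite[Section 6]{EHH}. Such an insertion can only create a pattern that has a consecutive ascent. Our $\tau$ has none, and $\sigma_\xi$ has exactly one. So the insertion fails only when the word already contains all of $\sigma_\xi$ except one letter.

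We build $\sigma_\xi$ from many incomplete copies of $\tau$ around a common window. These copies cut the window off from the rest of the word and impose on it a long list of forbidden patterns. The list is chosen so that only a record of a halting computation can block every other place for the missing letter. When no such record exists, we obtain an insertion rule that is regular enough to give a shelling.

Several ingredients have precedents. Garrabrant and Pak~\cite{GP} simulated two-stack automata by large sets of patterns, using simple permutations as markers. They showed that it is undecidable whether two such sets have counting sequences that agree modulo $2$. Braunfeld~\cite{Br} encoded tilings to prove that joint embedding is undecidable for $3$-dimensional permutation classes. Blocking a whole row by incomplete copies of a pattern is the idea behind the saturation witnesses for $0$-$1$ matrices of Fulek and Keszegh~\cite{FK}, Geneson~\cite{Ge} and Berendsohn~\cite{Be}. Bodirsky and Elsheikh~\cite{BE} study the complexity of extending one given avoiding permutation by new maxima. For a single simplicial complex, shellability is NP-complete~\cite{GPPTW}. Our undecidability comes from asking about all $n$ at once.

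We do not settle \cite[Question 12.1]{EHH} for one pattern, and we do not show that condition~(4) is undecidable. The patterns we construct are extremely long.

Section~\ref{sec:background} collects background. Section~\ref{sec:anchors} gives the shelling criterion, and Section~\ref{sec:homology} shows that condition~(3) implies conditions (1) and~(4). In Section~\ref{sec:encoding} we encode computations by a finite set of patterns, and in Section~\ref{sec:two} we replace that set by the pair $\sigma_\xi,\tau$. The two parts of Theorem~\ref{thm:dichotomy} are proved in Sections~\ref{sec:shell} and~\ref{sec:fail}. Section~\ref{sec:open} lists open questions.

\section{Background}\label{sec:background}

\subsection{Words, patterns and intervals}
We picture an injective word as a set of points, with position plotted horizontally and value vertically. An \emph{occurrence} of a pattern is a subword in the same relative order as the pattern. We write $w\setminus j$ for $w$ with the letter $j$ deleted.

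An \emph{interval} of $w$ is a nonempty set of letters such that no other letter lies between two of them, either in position or in value. A permutation is \emph{simple} if all its proper intervals are single letters. It is \emph{indecomposable} if it is neither a direct sum nor a skew sum of nonempty permutations. Simple permutations of length at least $4$ are indecomposable. A letter lies in a \emph{corner} of a subword if it is outside both the range of positions and the range of values of that subword.

A \emph{consecutive ascent} is an interval with pattern $12$. To \emph{double} a letter is to replace it by a consecutive ascent. We use two standard facts.
\begin{enumerate}[({I}1)]
\item If an occurrence of a pattern meets an interval $W$, then the intersection corresponds to an interval of the pattern. Exchanging the intersection for any other subword of $W$ in the same relative order gives another occurrence.
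\item If two intervals meet and one of them is indecomposable, then one contains the other.
\end{enumerate}
For (I2), note that if $I$ and $J$ meet and neither contains the other, then $J$ is the disjoint union of the intervals $J\cap I$ and $J\setminus I$.

We need a supply of large simple permutations. For $M\ge4$, let $G_M$ be the permutation of $[M^2-2]$ that sends $i$ to $-Mi$ modulo $M^2-1$.

\begin{lem}\label{lem:G}
The permutation $G_M$ is simple and contains every pattern of length at most $M-2$. Each of its entries lies in a decreasing subsequence of length $M-1$. For $g\le M-2$, each of the $g$ largest entries lies above and to the left of each of the last $g$ entries.
\end{lem}

\begin{proof}
The values of a proper interval with at least two letters would form an arc $J$ in $\mathbb Z/(M^2-1)$ with $2\le|J|\le M^2-3$. Since the positions are consecutive, only one $y\in J$ would have $y-M\notin J$. But every such arc has at least two elements $y$ of this kind, because $2\le M\le M^2-3$. So $G_M$ is simple.

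For $0\le a,b<M$, the entry in position $aM+b$ is $M^2-1-a-bM$. Fixing $a$ gives a decreasing subsequence of length at least $M-1$. For a pattern $\rho$ of length at most $M-2$, the pairs $(a,b)=(i,M-1-\rho_i)$ give an occurrence of $\rho$. Finally, the $c$th largest entry is in position $cM$, and the $c$th entry from the right has value $cM$. This gives the last claim.
\end{proof}

\subsection{Shellings and $h$-numbers}
As in~\cite{EHH}, a \emph{shelling} is an order on the maximal faces in which each one after the first meets the union of the earlier ones in a union of its codimension one faces. Purity is not part of the definition. A pure shellable complex has its reduced homology in top degree and has nonnegative $h$-numbers. Homology is taken with integer coefficients.

Let $a_i$ be the number of $\Sigma$-avoiding permutations of length $i$. Then $\I_n^\Sigma$ has $\binom ni a_i$ faces of length $i$, and its $h$-numbers are defined by
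$\sum_i h_it^{n-i}=\sum_i\binom ni a_i(t-1)^{n-i}$. Comparing coefficients gives
\begin{equation}\label{eq:h}
h_i(\I_n^\Sigma)=\binom ni\sum_{j=0}^i(-1)^{i-j}\binom ij a_j .
\end{equation}

\section{A technique to prove shellability via anchors}\label{sec:anchors}

Let $\Delta$ be a subcomplex of $\I_n$, and imagine a letter $0$ written in front of every word. Suppose that each face $w$ is given an integer $\beta(w)$ and, for every $j\in[n]$, an \emph{anchor} $f_w(j)$, which is either $0$ or a letter of $w$ smaller than $j$. We call a letter $j$ of $w$ \emph{settled} if it immediately follows $f_w(j)$. In the shelling below, the unsettled letters of a facet are its blockers in the sense of~\cite{EHH}.

\begin{thm}\label{thm:anchors}
Suppose that the following hold for every face $w$ of $\Delta$.
\begin{enumerate}[\upshape({A}1)]
\item If $j\in w$, then $\beta(w\setminus j)\le\beta(w)$. When equality holds, $f_{w\setminus j}(i)=f_w(i)$ for all $i\le j$.
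\item If $j$ is settled in $w$, then $\beta(w\setminus j)=\beta(w)$.
\item If $j\notin w$, then inserting $j$ immediately after $f_w(j)$ gives a face $w'$ with $\beta(w')=\beta(w)$.
\item If $i$ is settled in $w$ and $j>i$ is not in $w$, then $f_w(j)\ne f_w(i)$.
\end{enumerate}
Then $\Delta$ is pure of dimension $n-1$ and shellable.
\end{thm}

\begin{proof}
Purity follows from (A3). Order the facets by increasing $\beta$. Among facets with equal $\beta$, put $\pi'$ before $\pi$ if the smallest letter that is settled in exactly one of them is settled in $\pi'$. Break the remaining ties arbitrarily.

We first show that if $j$ is unsettled in a facet $\pi$, then $w=\pi\setminus j$ lies in an earlier facet. Let $\pi'$ be obtained from $w$ by (A3), so that $\beta(\pi')=\beta(w)\le\beta(\pi)$. We may assume that equality holds. By (A1), each $i\le j$ has the same anchor in $\pi$, $w$ and $\pi'$. Hence $j$ is settled in $\pi'$. A letter $i<j$ that is settled in $\pi$ remains settled in $w$, and by (A4) it remains settled in $\pi'$. So $\pi'$ precedes $\pi$.

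Next we show that a face $w$ lies in at most one facet $\pi$ in which all the letters missing from $w$ are settled. Delete these letters from $\pi$ in decreasing order. By (A1) and (A2), no deletion changes the anchor of the deleted letter or of a smaller one, so the smaller missing letters stay settled. Reversing the process, $\pi$ is obtained from $w$ by inserting the missing letters in increasing order according to (A3). Thus $w$ determines $\pi$.

By the first step, the earliest facet containing $w$ has all the missing letters settled. By the second, it is the only such facet. Therefore a subword of $\pi$ lies in an earlier facet if and only if it omits an unsettled letter of $\pi$, and our order is a shelling.
\end{proof}

\begin{ex}
For $\I_n$ itself, take $\beta=0$ and let $f_w(j)$ be the largest letter of $0w$ that is smaller than $j$. For $n=3$ we get the shelling $123,132,312,231,213,321$. The last two facets have no settled letters, and they account for the two spheres.
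\end{ex}

\section{Top homology and purity}\label{sec:homology}

The result of this section holds for every collection $\Sigma$, including single patterns. Call $\I_m^\Sigma$ \emph{concentrated} if its reduced homology vanishes below degree $m-1$.

\begin{prop}\label{prop:homology}
If $\I_n^\Sigma$ has a maximal face of length $r<n$, then $\I_m^\Sigma$ fails to be concentrated for some $m$ with $n-r\le m\le n$. Moreover, if condition~\textup{(3)} holds for all $n$, then so do conditions \textup{(1)} and~\textup{(4)}.
\end{prop}

\begin{proof}
For $A\subseteq B\subseteq[n]$, let $Q(A,B)$ be the chain complex spanned by the $\Sigma$-avoiding words that use all of $A$ and only letters of $B$. It is graded by length, and its differential is the part of the usual boundary that deletes letters outside $A$. Up to a shift of degree, $Q(\emptyset,B)$ is the reduced chain complex of $\I_{|B|}^\Sigma$. For $j\in B\setminus A$ there is an exact sequence
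\[
0\to Q(A,B\setminus\{j\})\to Q(A,B)\to Q(A\cup\{j\},B)\to0 .
\]
Suppose that the first term has no homology below length $|B|-1$ and the second has none below length $|B|$. By the long exact sequence, the third has none below length $|B|$. Induction on $|A|$ now shows that $Q(A,B)$ has no homology below length $|B|$, provided that $\I_m^\Sigma$ is concentrated for $|B|-|A|\le m\le|B|$.

A maximal face $w$ with letter set $A$ is a cycle of $Q(A,[n])$, and it appears in no boundary. This proves the first statement, and hence that (3) implies (1). Finally, if $\I_i^\Sigma$ is concentrated, then the alternating sum in~\eqref{eq:h} is the rank of its reduced homology in degree $i-1$. So (3) implies (4).
\end{proof}

\section{Encoding computations by patterns}\label{sec:encoding}

\subsection{Tableaux}
We may assume that $U$ has one tape, infinite to the right, and never moves off its left end. We also assume that inputs are nonempty and contain no blanks, and that the initial state is not the halting state. The next lemma is a form of the standard tableau description of a computation; see for example~\cite{Si}.

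\begin{lem}\label{lem:tableau}
There are a finite set $\Lambda$ of \emph{labels}, subsets of \emph{start}, \emph{turn} and \emph{stop} labels, relations $\mathcal H,\mathcal V\subseteq\Lambda^2$, and a computable word $t_1\cdots t_s$ over $\Lambda$ for each input $\xi$, with the properties below. Call a word $t_1\cdots t_N$ \emph{admissible} if it begins with $t_1\cdots t_s$, all its pairs $(t_i,t_{i+1})$ lie in $\mathcal H$, and $t_N$ is its only stop label.
\begin{enumerate}[\upshape(a)]
\item The label $t_1$ is a start label, and none of $t_1,\dots,t_s$ is a stop label. An admissible word has no other start label. It has exactly one turn label $t_d$, and $s<d<N$.
\item The machine halts on $\xi$ if and only if some admissible word satisfies $(t_i,t_{i+d})\in\mathcal V$ for $1\le i\le N-d$. We call such a word a \emph{tableau}.
\end{enumerate}
\end{lem}

\begin{proof}
Write each configuration on $d-1$ tape cells, attach the state to the scanned symbol, and append a separator $\#$. Concatenate the successive configurations into a word $z_1z_2\cdots$, underline its first $d$ symbols, and let $z_0$ be a new symbol $\vdash$. A head that moves onto $\#$ disappears. Then $z_{i+d}=\Phi(z_{i-1}z_iz_{i+1})$ for a fixed function $\Phi$.

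Labels are triples of symbols, with $t_i$ intended to be $z_{i-1}z_iz_{i+1}$. A start label begins with $\vdash$. A turn label has an underlined $\#$ in the middle. The middle symbol of a stop label is not underlined and carries the halting state. Let $(t,t')\in\mathcal V$ when the middle symbol of $t'$ is $\Phi(t)$.

Let $\mathcal H$ consist of the overlapping pairs $(pqr,qrr')$ with $q\neq{\vdash}$ that satisfy two conditions. If $q$ is an underlined blank, then $r$ is an underlined blank or an underlined $\#$. If $q$ is an underlined $\#$ or is not underlined, then $r$ is not underlined. Finally, let $t_1\cdots t_s$ be the triples of the underlined initial configuration, up to the one centered on the first blank.

The definition of $\mathcal H$ gives (a). The middle symbols of a tableau spell the computation on $d-1$ cells until the halting state appears. Conversely, a halting computation gives a tableau for any large $d$.
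\end{proof}

\subsection{Diagrams}
Consider a grid with four rows, numbered from the bottom. Its columns, in any fixed order, are a \emph{main column}, a column $(t,\rho)$ for each $t\in\Lambda$ and $\rho\in\{1,2,3\}$, and four further columns. The following cells are called \emph{types}:
\begin{itemize}
\item the cells $\ty a,\ty b,\ty c,\ty z$ of the main column, in rows $1,2,3,4$ respectively;
\item the cells of column $(t,\rho)$ in rows $\rho$ and $\rho+1$, where $3+1$ is read as $1$;
\item one cell in each further column, namely $\ty p,\ty x,\ty y$ in row $4$ and $\ty o$ in row~$1$.
\end{itemize}
A \emph{diagram} is a finite set of points in these cells, with distinct positions and distinct heights, considered up to relative order. Points of type $\ty a$, $\ty b$ or $\ty c$ are \emph{ports}. They cut the main column into \emph{gaps}.

\begin{defn}
A \emph{record} with label $t$ consists of ports $a,b,c$ of types $\ty a,\ty b,\ty c$ and, for $\rho=1,2,3$, points $u_\rho$ and $v_\rho$ in column $(t,\rho)$ and in rows $\rho$ and $\rho+1$ respectively. We require that each $u_\rho$ lie to the left of $v_\rho$, and that the heights satisfy
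\begin{equation}\label{eq:record}
v_3<a<u_1,\qquad v_1<b<u_2,\qquad v_2<c<u_3 .
\end{equation}
The \emph{left end} of the record is $-\infty$ if $t$ is a start label, and $a$ otherwise. Its \emph{right end} is $+\infty$ if $t$ is a stop label, and $b$ otherwise. The record \emph{covers} the part of the main column to the right of its left end and to the left of its right end.
\end{defn}

We say that a record $T$ \emph{points at} a record $S$ if the $\ty c$-port of $T$ lies to the right of the $\ty a$-port of $S$ and to the left of its $\ty b$-port. We write $T\to T'$ if all of the following hold:
\begin{itemize}
\item the right end of $T$ is a port $b$;
\item the left end of $T'$ lies to the left of $b$;
\item the right end of $T'$ is $+\infty$, or some $\ty a$-port or $\ty c$-port lies to the right of $b$ and to the left of the right end of $T'$.
\end{itemize}

\begin{defn}
A diagram is \emph{valid} if it obeys the following rules.
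\begin{enumerate}[({R}1)]
\item The $\ty p$-points avoid $321$, and the points of each other type are increasing.
\item If $T\to T'$, then their labels form a pair in $\mathcal H$.
\item If $T$ points at $S$, then their labels form a pair in $\mathcal V$.
\item If $T$ has a start label, $S$ has a turn label and $S\to S'$, then $T$ points at $S'$.
\item If $T$ points at $S$, $T\to T'$ and $S\to S'$, then $T'$ points at $S'$.
\item No record covers a $\ty z$-point.
\item At most one of the types $\ty x,\ty y,\ty o$ is present.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:closure}
Deleting or doubling a point preserves validity. An invalid diagram has an invalid subdiagram with at most $38$ points.
\end{lem}

\begin{proof}
Each rule forbids certain configurations of at most $38$ points; the largest, in (R5), consist of four records and two extra ports. It remains to consider doubling. The configurations in (R2)--(R7) are described by types and by comparisons between points of \emph{different} types, and their points need not be distinct. So in such a configuration we may replace one half of a doubled point by the other. The configurations in (R1) are decreasing, so they use at most one half.
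\end{proof}

Given a word $t_1\cdots t_N$ and $d\ge1$, form a diagram $D(t_1\cdots t_N;d)$ from records $T_1,\dots,T_N$ with these labels, as follows. Within each row and each column $(t,\rho)$, order the points first by the index of their record, and then as the definition of a record requires. In the main column, place the ports of $T_i$ at the positions
\[
a_i=4i,\qquad b_i=4i+5,\qquad c_i=4(i+d)+2 .
\]
Let $E_\xi$ be the diagram $D(t_1\cdots t_s;d)$ for any $d>s$, together with one more $\ty a$-port at position $4(s+1)$ and at the top of row $1$. It does not depend on $d$. In $E_\xi$ we have $T_1\to\dots\to T_s$, since $a_{i+1}<b_i<a_{i+2}<b_{i+1}$. Also, no two points of $E_\xi$ of the same type are adjacent in height.

\begin{prop}\label{prop:cover}
The machine halts on $\xi$ if and only if some valid diagram containing $E_\xi$ has every gap covered. In that case there is such a diagram with no point in row $4$ and no $\ty o$-point.
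\end{prop}

\begin{proof}
Suppose that $t_1\cdots t_N$ is a tableau, and consider $D(t_1\cdots t_N;d)$. It contains $E_\xi$, and $T_1,\dots,T_N$ cover every gap. These are its only records. Indeed, in any record the indices of the points weakly increase around the cycle $a,u_1,v_1,b,u_2,v_2,c,u_3,v_3,a$, so they are all equal. From the positions of the ports, $T_i$ points at $T_j$ exactly when $j=i+d$, and $T_i\to T_j$ implies $j=i+1$. Each type is increasing. So Lemma~\ref{lem:tableau} shows that the diagram is valid.

Conversely, take a valid diagram containing $E_\xi$ in which every gap is covered. We extend the chain $T_1\to\dots\to T_s$. Suppose that the last record $T_i$ so far has a port $b$ as its right end. Let $y$ be the first $\ty a$-port or $\ty c$-port to the right of $b$. Choose a record $T_{i+1}$ covering the gap just left of $y$, or the last gap if there is no such $y$. Its left end lies to the left of $b$, and its right end is $+\infty$ or lies to the right of $y$. Hence $T_i\to T_{i+1}$.

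The right ends move strictly to the right, so the chain reaches a record $T_N$ with a stop label. By (R2), its labels form an admissible word. Let $T_d$ have the turn label. By (R4), $T_1$ points at $T_{d+1}$, and by (R5) and induction, $T_i$ points at $T_{i+d}$ whenever $i+d\le N$. By (R3), the word is a tableau.
\end{proof}

\subsection{Legal permutations}
Let the grid have $g-1$ columns and $m$ types; note that $g\ge5$. Fix $M\ge\max(41,\,2g+m+3)$, and put $K=G_M$. Lay the grid over the plot of $K$, taking as rows the strips between the five largest entries, and as columns the strips between the last $g$ entries. By Lemma~\ref{lem:G},
\begin{equation}\label{eq:far}
\parbox{0.8\textwidth}{the entries bordering a column lie below all the rows, and the entries bordering a row lie to the left of all the columns.}
\end{equation}

\begin{defn}
A permutation is \emph{legal} if it is obtained by adding the points of a valid diagram to $K$, and then replacing each entry of $K$ by a nonempty increasing interval, called a \emph{run}.
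\end{defn}

\begin{lem}\label{lem:legal}
Let $W$ be legal.
\begin{enumerate}[\upshape(a)]
\item Every occurrence of $K$ in $W$ consists of one letter from each run. The run or type of any other letter is determined by its location relative to this occurrence. A subword of $W$ containing $K$ is legal, with the inherited runs and types.
\item No letter lies in a corner of an occurrence of $K$. In particular, $W$ is indecomposable.
\item Doubling a letter of $W$ gives a legal permutation. The two letters of a consecutive ascent of $W$ lie in the same run or have the same type.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a decreasing subsequence through a diagram point. By (R1), it has at most $m+1$ diagram points. Its other letters lie in distinct runs, which come from the $g$ largest or the last $g$ entries of $K$. So its length is less than $M-1$. By Lemma~\ref{lem:G}, no diagram point lies in an occurrence of $K$. Since $K$ is simple, an occurrence has at most one letter in each run, and hence exactly one.

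Any other letter of a run lies in one of the two cells immediately northeast or southwest of the chosen letter of that run. These cells are all distinct, because $K$ has no consecutive ascent. None of them is a type, by~\eqref{eq:far}. None of these cells and no type is a corner, because $K$ is indecomposable and the grid lies inside its bounding box. The remaining assertions follow from these observations and Lemma~\ref{lem:closure}.
\end{proof}

Let $\Gamma$ be the set of permutations that are minimal, under pattern containment, among those that contain $K$ and are not legal. It is nonempty, since it contains $K\oplus1$. By Lemma~\ref{lem:legal}(a), a permutation containing $K$ is legal if and only if it avoids $\Gamma$.

\begin{prop}\label{prop:Gamma}
The set $\Gamma$ is finite. No $\gamma\in\Gamma$ has a consecutive ascent, and every proper interval of $\gamma$ occurs as a pattern in $K$.
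\end{prop}

\begin{proof}
Fix an occurrence $K_0$ of $K$ in a permutation $W$, and suppose that $K_0$ together with any $38$ or fewer further letters is legal. By Lemma~\ref{lem:legal}(a), each further letter is assigned a run or a type by its location relative to $K_0$. The letters assigned to one run form an increasing interval of $W$, since a failure would be visible on three letters. The typed letters form a valid diagram by Lemma~\ref{lem:closure}. So $W$ is legal. It follows that members of $\Gamma$ have length at most $|K|+38$.

If $\gamma\in\Gamma$ had a consecutive ascent, deleting one of its two letters would leave a permutation containing $K$, by (I1). This permutation would be legal by minimality, and then so would $\gamma$, by Lemma~\ref{lem:legal}(c).

Let $I$ be a proper interval of $\gamma$, and let $K_0$ be an occurrence of $K$ in $\gamma$. If $I$ has at most one letter of $K_0$, then $|I|\le39\le M-2$, so $I$ occurs in $K$. Otherwise $I\supseteq K_0$, and a letter outside $I$ lies in a corner of $K_0$. By Lemma~\ref{lem:legal}(b) and minimality, $\gamma$ consists of $K_0$ and this letter, so $I=K_0$.
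\end{proof}

The input enters through two permutations. Let $\kappa^\circ$ consist of $K$, the points of $E_\xi$, and one $\ty p$-point. Let $\kappa$ be obtained by doubling this $\ty p$-point.

\begin{lem}\label{lem:kappa}
The permutation $\kappa^\circ$ is simple. The only proper interval of $\kappa$ with more than one letter is the doubled point.
\end{lem}

\begin{proof}
An interval with two entries of $K$ contains all of $K$, and so it is everything. By~\eqref{eq:far}, an interval with a diagram point and an entry of $K$ has a second entry of $K$. An interval consisting of diagram points lies in one cell, and no two points of $E_\xi$ of the same type are adjacent in height. These three observations give both statements.
\end{proof}

\section{From many patterns to two}\label{sec:two}

\subsection{The pattern $\tau$}
The pattern $\tau$ has $k=|\Gamma|+4$ \emph{slots}. Each slot $e$ has a \emph{content} $X_e$ and four single letters $\pL_e,\pR_e,\pB_e,\pT_e$, called its \emph{posts}. Each member of $\Gamma$ is the content of one slot. The other four slots are called west, east, south and north. Each of these has content $12$ and one additional letter, its \emph{probe}. Finally, $\tau$ has two \emph{markers}, each an interval with pattern $\mu$. Here $\mu$ is a long simple permutation that contains a member of $\Gamma$; Lemma~\ref{lem:G} supplies one, and we specify its length below.

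These pieces are ordered as follows.
\begin{center}
\small
\begin{tabular}{l|l}
From left to right & From bottom to top\\ \hline
the west probe & the south probe\\
$\pL_e,X_e,\pR_e$ for each $e\ne{}$east, & $\pB_e,X_e,\pT_e$ for each $e\ne{}$north,\\
\quad starting with west & \quad starting with south\\
the first marker & the first marker\\
all posts $\pB_e$ and $\pT_e$ & all posts $\pL_e$ and $\pR_e$\\
the second marker & the second marker\\
$\pL_e,X_e,\pR_e$ for $e={}$east & $\pB_e,X_e,\pT_e$ for $e={}$north\\
the east probe & the north probe
\end{tabular}
\end{center}
The west and east probes lie between the two letters of their contents in value. The south and north probes lie between the two letters of their contents in position. The posts $\pB_e,\pT_e$ together form a decreasing sequence, and so do the posts $\pL_e,\pR_e$.

\subsection{The frame and the pattern $\sigma_\xi$}
For each slot $e$, let $\tau_e$ be a copy of $\tau$ from which $X_e$, and the probe of $e$ if there is one, have been deleted. We call the posts of slot $e$ in $\tau_e$ \emph{inner posts}, and the rectangle they bound the \emph{hole} of $\tau_e$. List the slots so that east is first and north is last.

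We arrange the $k$ disjoint copies around a common center, keeping the relative order within each copy. Moving right from the center, we first meet the inner posts $\pR_e$, starting with that of east. Then, for each $e$ in the order of the list, we meet all the letters of $\tau_e$ to the right of $\pR_e$. Moving up, we first meet the inner posts $\pT_e$, starting with that of north. Then, for each $e$ in the \emph{reverse} order, we meet all the letters of $\tau_e$ above $\pT_e$. The arrangement to the left and below is similar, starting with the inner posts $\pL_e$ of west and $\pB_e$ of south; there the copies may come in any order.

We call this arrangement the \emph{frame}, and write $F[W]$ for the permutation obtained by placing a nonempty permutation $W$ at its center as an interval. Three properties follow directly from the construction.
\begin{enumerate}[({F}1)]
\item The hole of each $\tau_e$ contains $W$ and no other letter. Indeed, the inner posts near the center in position are far from it in value, and conversely.
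\item The letters between the two markers of $\tau_e$ in position are exactly the $2k$ posts $\pB,\pT$ of $\tau_e$. Those between them in value are exactly its $2k$ posts $\pL,\pR$.
\item If $e$ precedes $e'$ in the list, then both markers of $\tau_e$ lie above and to the left of both markers of $\tau_{e'}$.
\end{enumerate}
For (F3), note that the markers of the east copy are the only ones to the left of the center, and those of the north copy are the only ones below it.

The number of letters of the frame outside the markers does not depend on $\mu$. We choose $|\mu|$ to exceed this number by more than $2k+1$. This completes the definition of $\tau$, which does not depend on $\xi$. We put
\[
\sigma_\xi=F[\kappa],\qquad C=F[\kappa^\circ].
\]
Clearly $\sigma_\xi$ is computable from $\xi$. Each of $\tau$, $\sigma_\xi$ and $C$ begins with a west probe, so none begins with its smallest entry.

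\begin{lem}\label{lem:intervals}
An interval of $\tau$, $\sigma_\xi$ or $C$ that avoids $\Gamma$ either occurs as a pattern in $K$, or is the central $\kappa$ of $\sigma_\xi$, or is the central $\kappa^\circ$ of $C$. The patterns $\tau$ and $C$ have no consecutive ascent, and the only one in $\sigma_\xi$ is the doubled $\ty p$-point.
\end{lem}

\begin{proof}
Let $I$ be an interval with at least two letters. If $I$ meets a marker, then it contains that marker by (I2), and so it contains a member of $\Gamma$. Assume that $I$ meets no marker.

If $I$ contains a post $\pL$ or $\pR$, then its values lie between the markers of one copy of $\tau$. So $I$ is a decreasing sequence of such posts. Any three of them with consecutive values include both $\pL_e$ and $\pR_e$ for some $e$, and these are separated in position by $X_e$ or by the center. Hence $I$ has pattern $21$. The posts $\pB$ and $\pT$ are treated in the same way.

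Now assume also that $I$ contains no post. If $I$ contained a probe, it would contain a letter of the corresponding content, and hence the post that separates the two. So $I$ lies inside the center or inside one content, and that content belongs to $\Gamma$. Proposition~\ref{prop:Gamma} and Lemma~\ref{lem:kappa} finish the proof.
\end{proof}

\subsection{Windows}
The next three results say that, in the presence of the frame, avoiding $\tau$ amounts to being legal at the center.

\begin{prop}\label{prop:frame}
If $W$ is legal and avoids $\kappa$, then $F[W]$ avoids $\tau$ and $\sigma_\xi$.
\end{prop}

\begin{proof}
Consider an occurrence of $\mu$ in $F[W]$. Since $\mu$ is simple, the occurrence either lies inside a marker or inside $W$, or has at most one letter in each of these $2k+1$ intervals. The last option is excluded by the length of $\mu$. It cannot lie in $W$, which avoids $\Gamma$. So it is a marker.

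Now suppose that $\tau$ occurs in $F[W]$. Its second marker is above and to the right of its first, so by (F3) they are the two markers of one copy $\tau_e$. By (F2), every post of $\tau$ is sent to the corresponding post of $\tau_e$. By (F1), the content $X_e$ is sent into $W$. This is impossible if $X_e\in\Gamma$. Otherwise the probe of $e$ is sent between two letters of $W$ in one coordinate, and outside the hole in the other. This is also impossible, because $W$ is an interval.

An occurrence of $\sigma_\xi=F[\kappa]$ would have at least $|\kappa|$ letters in $W$. They would form an interval of $\sigma_\xi$ that avoids $\Gamma$ and is longer than $K$. By Lemma~\ref{lem:intervals} this interval would be $\kappa$, which $W$ avoids.
\end{proof}

\begin{lem}\label{lem:replace}
Suppose that a word avoids $\tau$ and $\sigma_\xi$ and has a legal interval $W$. Replacing $W$ by any legal permutation $W'$ that avoids $\kappa$ gives a word that still avoids both patterns.
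\end{lem}

\begin{proof}
A new occurrence would meet $W'$ in an interval that avoids $\Gamma$ and $\kappa$. By Lemma~\ref{lem:intervals}, this interval occurs in $K$, and hence in $W$. As in (I1), we would obtain an occurrence in the original word.
\end{proof}

Given an occurrence of $C$ in a word $w$, its \emph{window} is the set of all letters of $w$ in the rectangle bounded by the four inner posts nearest to the center. These are the posts $\pL$ of the west copy, $\pR$ of the east copy, $\pB$ of the south copy and $\pT$ of the north copy.

\begin{prop}\label{prop:window}
Let $w$ avoid $\tau$ and $\sigma_\xi$. Every window of $w$ is a legal interval of $w$, its diagram contains $E_\xi$, and its $\ty p$-letters are decreasing. Two windows that meet are equal.
\end{prop}

\begin{proof}
A window $W$ lies in the hole of every $\tau_e$, so it avoids $\Gamma$. It contains $\kappa^\circ$, so it is legal. By Lemma~\ref{lem:legal}(a), the diagram points of this $\kappa^\circ$ have the same types in $W$. An increasing pair of $\ty p$-letters could be used in place of the $\ty p$-point of $\kappa^\circ$ to form $\sigma_\xi$, so there is no such pair.

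Suppose that a letter $y\notin W$ lies between two letters of $W$ in value. Since $W$ is not a skew sum, $y$ lies between the letters of some increasing pair of $W$. Also, $y$ is either to the left of the inner post $\pL$ of the west copy, or to the right of the inner post $\pR$ of the east copy. The former is the first letter of its copy, and the latter is the last letter of its copy. So the pair and $y$ complete one of these two copies to an occurrence of $\tau$, which is impossible. The south and north copies likewise exclude a letter between two letters of $W$ in position. Hence $W$ is an interval.

Two windows that meet are nested, by (I2) and Lemma~\ref{lem:legal}(b). A letter of the larger one outside the smaller one would lie in a corner of an occurrence of $K$, contrary to Lemma~\ref{lem:legal}(b).
\end{proof}

\section{Shelling the complex when the machine does not halt}\label{sec:shell}

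In this section we assume that $U$ does not halt on $\xi$, and we apply Theorem~\ref{thm:anchors} to $\Delta=\I_n^{\sigma_\xi,\tau}$.

Call a letter $v$ of a face $w$ \emph{stuck} if it is the $\ty p$-point of some occurrence of $C$. By Proposition~\ref{prop:window}, a stuck letter lies in a unique window, where it has type $\ty p$. Let $\beta(w)$ be the number of stuck letters of $w$.

\begin{defn}\label{def:anchor}
For $j\in[n]$, the \emph{predecessor} of $j$ in $w$ is the largest letter $v$ of $0w$ with $v<j$. If $v$ is $0$ or is not stuck, put $f_w(j)=v$. Otherwise let $W$ be the window of $v$, and define $f_w(j)$ as follows.
\begin{enumerate}[(i)]
\item If $W$ has a $\ty z$-letter smaller than $v$, take the largest one.
\item If not, consider the leftmost uncovered gap of $W$, which exists by Proposition~\ref{prop:cover}. Take the port at its left boundary. If it is the first gap, take instead the last letter of the run just left of the main column.
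\end{enumerate}
\end{defn}

In cases (i) and (ii) the anchor is smaller than $v$, by~\eqref{eq:far} and because $v$ is in row $4$. The letter of $w$ just after this anchor belongs to $W$. It lies either in the main column or in the run just right of that column. Consequently,
\begin{equation}\label{eq:z}
\parbox{0.8\textwidth}{a settled letter whose predecessor $v$ is stuck is a $\ty z$-letter in the window of $v$.}
\end{equation}

\begin{lem}\label{lem:harmless}
Let $z$ be a letter of a face $w$. Suppose that $z$ immediately follows its predecessor, or that $z$ is a $\ty z$-letter of a window. Then $w$ and $w\setminus z$ have the same stuck letters.
\end{lem}

\begin{proof}
Given an occurrence of $C$ with $\ty p$-point $v$, we must find one with the same $\ty p$-point that does not use $z$.

If $z$ immediately follows $0$, then it is the first and smallest letter, so no occurrence of $C$ uses it. Suppose that $z$ immediately follows its predecessor $z'\ne0$. An occurrence of $C$ uses at most one of $z'$ and $z$, by Lemma~\ref{lem:intervals}. Neither is its $\ty p$-point, since adding the other would produce $\sigma_\xi$. So we may exchange $z$ for $z'$.

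Suppose that $z$ is a $\ty z$-letter of a window $W$. If $v\in W$, then $W$ is the window of our occurrence. The occurrence then meets $W$ in its central $\kappa^\circ$, which has no $\ty z$-point. If $v\notin W$, then by Lemma~\ref{lem:intervals} the intersection of the occurrence with $W$ occurs in $K$. By (I1), we may exchange it for letters in the runs of $W$.
\end{proof}

\begin{thm}\label{thm:shell}
If $U$ does not halt on $\xi$, then $\I_n^{\sigma_\xi,\tau}$ is pure of dimension $n-1$ and shellable for every $n$.
\end{thm}

\begin{proof}
We verify the four hypotheses of Theorem~\ref{thm:anchors}.

(A1) A letter that is stuck in $w\setminus j$ is stuck in $w$, which gives the inequality. Suppose that equality holds, so the two words have the same stuck letters. A value $i\le j$ has the same predecessor $v$ in both. If $v$ is not stuck, we are done. If it is, take an occurrence of $C$ in $w\setminus j$ with $\ty p$-point $v$. Its windows in the two words are $W\setminus j$ and $W$, with the same runs and types. Cases (i) and (ii) refer only to letters smaller than $v$, and $j>v$. So the anchors agree.

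(A2) This follows from~\eqref{eq:z} and Lemma~\ref{lem:harmless}.

(A3) Let $v$ be the predecessor of $j$. By Lemma~\ref{lem:harmless}, it is enough to show that $w'$ is a face, and that $j$ is a $\ty z$-letter of a window when $v$ is stuck.

If $v=0$, then $j$ lies in no occurrence of $\tau$ or $\sigma_\xi$, since neither begins with its smallest entry. If $v\ne0$ is not stuck, then $v$ and $j$ form a consecutive ascent of $w'$. By (I1), an occurrence of either pattern would have to use both letters. By Lemma~\ref{lem:intervals} the pattern would be $\sigma_\xi$, and $v$ would be stuck in $w$.

Now suppose that $v$ is stuck, with window $W$. The insertion adds a point of type $\ty z$ to the diagram of $W$, and it separates no two letters of a run. Only (R1) and (R6) could be affected. In case (i), $j$ lies in the same gap as another $\ty z$-letter, so it is uncovered. It immediately follows the largest smaller $\ty z$-letter, so the $\ty z$-letters remain increasing. In case (ii), $j$ lies at the left boundary of the leftmost uncovered gap. It is therefore uncovered and precedes all other $\ty z$-letters, all of which are larger.

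So the enlarged window is legal. It avoids $\kappa$, since its $\ty p$-letters are decreasing. By Lemma~\ref{lem:replace}, $w'$ is a face.

(A4) Suppose that $i$ is settled, that $j>i$ is not in $w$, and that $u=f_w(i)=f_w(j)$. The predecessor $v$ of $j$ satisfies $v\ge i>u$. Hence $v$ is stuck, and $u$ is given by (i) or (ii) in the window $W$ of $v$. Since $i$ immediately follows $u$, it lies in $W$.

The letter $i$ cannot have type $\ty z$, because then (i) would give $f_w(j)\ge i$. By~\eqref{eq:z}, the predecessor of $i$ is not stuck, so it is $u$. Thus $u,i$ is a consecutive ascent. By Lemma~\ref{lem:legal}(c), these two letters lie in the same run or have the same type. So $u$ is neither a $\ty z$-letter nor the last letter of a run.

It follows that $u$ is the port at the left boundary of the leftmost uncovered gap. The gap just left of $u$ is covered and the gap just right of $u$ is not, so $u$ is the right end of some record. Replacing $u$ by $i$ gives another record, because these two letters compare in the same way with all other letters. The new record covers the gap just right of $u$, a contradiction.
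\end{proof}

\section{Purity, shellability and homology when the machine halts}\label{sec:fail}

\begin{thm}\label{thm:fail}
If $U$ halts on $\xi$, then there is an $r$ such that, for every $n>r$, the complex $\I_n^{\sigma_\xi,\tau}$ has a maximal face of length $r$ and is not shellable.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:cover}, there is a valid diagram containing $E_\xi$ that has every gap covered, nothing in row $4$, and no $\ty o$-point. Add a decreasing pair of $\ty p$-points, and let $W$ be the corresponding legal permutation with runs of length $1$. Let $W_{\ty o}$ be obtained by also adding one $\ty o$-point. Both avoid $\kappa$, as they have no increasing pair of $\ty p$-letters. By Proposition~\ref{prop:frame}, $F[W]$ and $F[W_{\ty o}]$ avoid $\tau$ and $\sigma_\xi$. Let $r$ be the length of $F[W_{\ty o}]$.

Fix $n>r$. Realize either permutation as a word $w$ over $[n]$ in which all the missing letters have values between those of the two $\ty p$-letters. Consider a face containing $w$. By Proposition~\ref{prop:window}, the window of the central occurrence of $C$ is a legal interval. So every new letter lies in this window and is a diagram point in row $4$. It cannot have type $\ty z$, by (R6). It cannot have type $\ty p$, since three $\ty p$-letters cannot avoid both $12$ and $321$. So it has type $\ty x$ or $\ty y$.

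For $w=F[W_{\ty o}]$, rule (R7) excludes these types as well. Hence $w$ is a maximal face of length $r$.

For $w=F[W]$, there are at least two missing letters. By (R1) and (R7), the new letters form an increasing sequence, all of type $\ty x$ or all of type $\ty y$. Conversely, every such extension is a face, by Proposition~\ref{prop:frame}. Thus $w$ lies in exactly two maximal faces, and no face properly containing $w$ lies in both. In a shelling, the later of the two would have a codimension one face that contains $w$ and lies in an earlier maximal face. This face would contain $w$ properly, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Part (a) is Theorem~\ref{thm:shell}. For part (b), the identity permutation is always a face, so Theorem~\ref{thm:fail} shows that the complex is neither pure nor shellable for $n>r$. By Proposition~\ref{prop:homology}, for every $n>r$ some $\I_m^{\sigma_\xi,\tau}$ with $n-r\le m\le n$ is not concentrated.
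\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
For a given $\sigma$ and $n$, each of the conditions (1)--(3) can be checked by a finite computation. So each problem is in $\Pi^0_1$. By Theorem~\ref{thm:dichotomy}, the map $\xi\mapsto\sigma_\xi$ reduces the complement of the halting problem to each of them. This proves the theorem.

A computable bound on the first failing $n$ would give a decision procedure. For the last statement, choose $\xi$ so that $U$ searches for a contradiction in ZFC. Then ZFC proves that shellability of all the complexes $\I_n^{\sigma_\xi,\tau}$ is equivalent to the consistency of ZFC, and G\"odel's second incompleteness theorem applies.
\end{proof}

\section{Open questions}\label{sec:open}

Our construction needs $\sigma_\xi$ to contain many nearly complete copies of $\tau$, so the two patterns cannot coincide. The case of one pattern may behave quite differently.

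\begin{qn}
Is it decidable, given a single pattern $\sigma$, whether $\I_n^\sigma$ is pure for all $n$? What about shellability?
\end{qn}

Condition (4) holds when the machine does not halt, but we know nothing about it when the machine halts. By~\eqref{eq:h}, it depends only on the counting sequence.

\begin{qn}
Is it decidable, given a finite collection $\Sigma$, whether the $h$-numbers of $\I_n^\Sigma$ are nonnegative for all $n$?
\end{qn}

Finally, Proposition~\ref{prop:homology} shows that condition (3) for all $n$ has strong consequences, and in our examples it holds exactly when condition~(2) does.

\begin{qn}
If $\I_n^\Sigma$ has its homology concentrated in degree $n-1$ for all $n$, must it be shellable for all $n$?
\end{qn}

\end{document}
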